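\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Multispecies cross-diffusions: the localisation limit need not exist, even with a full rank interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a system of aggregation equations without diffusion and with a positive definite interaction matrix. When the range $\eps$ of the interaction tends to $0$, subsequences of solutions are known to converge to weak solutions of a quadratic cross-diffusion system.

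We prove that the family itself need not converge. For every even nonnegative Schwartz mollifier and in every dimension, we construct on the torus a positive definite matrix and a single initial datum for which the solutions have a continuum of limit points. The datum is independent of $\eps$, bounded, bounded away from $0$, and smooth outside a hyperplane. The nonlocal model therefore selects no solution of the local one.

The proof uses an unstable self-similar state, which amplifies information from the scale $\eps$ up to the macroscopic scale, and a relative entropy analysis that is uniform over all scales in between.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} 35B25, 35A02, 35K55, 35R09, 35Q92.\\
\textit{Keywords and phrases.} Aggregation equation; Cross-diffusion; Localisation limit; Lack of selection; Self-similar instability.

\section{Introduction}

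A standard description of $N$ populations that interact at distance $\eps$, and have no random motion, is
\begin{equation}\label{nonlocal}
\p_t u^i_\eps-\operatorname{div}\Big[u^i_\eps\,\nabla\sum_{j=1}^N G^{ij}\,\rho_\eps*\rho_\eps*u^j_\eps\Big]=0,\qquad i=1,\dots,N,
\end{equation}
where $\rho$ is an even probability density and $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$. Setting $\eps=0$ gives the system of Busenberg--Travis type \cite{BT}
\begin{equation}\label{local}
\p_t u^i-\operatorname{div}\Big[u^i\,\nabla\sum_{j=1}^N G^{ij}u^j\Big]=0 .
\end{equation}
The passage from \eqref{nonlocal} to \eqref{local} is the \emph{localisation limit}. It is the usual justification of \eqref{local} as a model for many interacting individuals.

For one species, the limit goes back to Lions and Mas-Gallic \cite{LMG}. The porous medium equation has a unique solution, so the whole family converges, and rates are available, see for instance \cite{CEFS}. For several species, the limit was obtained with additional diffusion in \cite{JPZ}, and without diffusion for two species in \cite{BE,DDMS}. Doumic, Hecht, Perthame and Peurichard \cite{DHPP} treated any number of species when $G=A^TA$ with $A$ of rank $N$, that is, when $G$ is symmetric positive definite. They proved that a \emph{subsequence} of $(u_\eps)$ converges to a weak solution of \eqref{local}.

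The subsequence is there because \eqref{local} has no uniqueness theory beyond weak--strong results \cite{LM,GHJ}. Non-uniqueness was recently found for two species with a common pressure and external drifts \cite{CJSY,EP}. Those examples rest on sharp interfaces between the species, which the full rank condition excludes. Moreover, non-uniqueness does not prevent an approximation from selecting one solution. For fixed $\eps$, System \eqref{nonlocal} is globally well posed, and it is the natural candidate for such a selection principle.

\medskip
We show that it provides none. With a positive definite matrix and one bounded, uniformly positive initial datum, the family $(u_\eps)$ can have a continuum of limit points as $\eps\to0$ (Theorem~\ref{thm:main}). This happens for every even nonnegative Schwartz function $\rho$, the Gaussian included. In our example, two populations start from the same density, and which of them ends up ahead depends on $\eps$, however small $\eps$ is.

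The construction has three ingredients. First, two species driven in opposite directions through each other form a self-similar state. If each is split into two twin populations, the difference between the twins is linearly unstable, while their sum is stable and lets us pass through the initial layer $t\lesssim\eps^2$. Second, the driving forces are produced inside the system by finitely many abundant auxiliary species, which nearly follow heat equations. Third, small perturbations of the datum, placed at lacunary scales, are tuned one after the other so as to prescribe the outcome along a sequence $\eps_p\to0$.

The use of an unstable self-similar solution as a source of non-uniqueness comes from fluid mechanics \cite{JS,V,ABC}. Lack of selection by a regularisation is known for linear transport by rough fields \cite{DG,CCS}. Counterexamples to a nonlocal-to-local limit are known for scalar conservation laws \cite{CCSp}. Our last step is the Lyapunov--Perron formula combined with Brouwer's theorem, in the spirit of the topological shooting of \cite{CMM}.

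\medskip
Sec.~\ref{sec:two} is devoted to a linear problem for two species and contains the instability. The main theorem is stated and proved in Sec.~\ref{sec:sys}. Its limitations are discussed in Sec.~\ref{sec:concl}. Throughout, products and quotients of vectors are taken componentwise, and $\|\cdot\|$ is the $L^2$ norm in space.

\section{The two-species case}\label{sec:two}

We work here on the real line. We consider smooth functions $U,B:\R\to\R^2$ such that
\begin{equation}\label{base}
U>0,\qquad B\text{ is even},\qquad \operatorname{supp}U'\cup\operatorname{supp}B\subset[-1,1],\qquad \big(U\,(y+2B)\big)'=U .
\end{equation}
Then $\bar u=U(x/\sqrt t)$ and $\bar F=t^{-1/2}B(x/\sqrt t)$ satisfy $\p_t\bar u=\p_x(\bar u\bar F)$. For a symmetric positive definite $2\times2$ matrix $\Gamma$ and a force $S\in L^2_{t,x}$, the difference between twins will be governed by
\begin{equation}\label{lin}
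\p_tQ=\p_x\big[\bar FQ+\bar u\,(\Gamma\p_xQ+S)\big],\qquad t\ge1 .
\end{equation}
This system is uniformly parabolic. For $Q(1)\in L^2$ it has a unique solution in $C_tL^2\cap L^2_tH^1$, and with $g=\p_x\log\bar u$,
\begin{equation}\label{linenergy}
\frac{\dd}{\dd t}\,\frac12\int Q\cdot\frac Q{\bar u}=-\int(\p_xQ-gQ)\cdot(\Gamma\p_xQ+S).
\end{equation}
We write $Q_t(y)=Q(t,\sqrt t\,y)$ and $\|Q\|_U^2=\int Q\cdot Q/U$. Let $\cU$ be the map $Q_1\mapsto Q_e$ when $S=0$. By scale invariance, $\cU^\tau Q_1=Q_{e^\tau}$ for integer $\tau$.

\begin{theorem}\label{thm:lin}
There are $U,B$ satisfying \eqref{base}, and $\Gamma$, such that the spectrum of $\cU$ does not meet the unit circle, and its part outside the circle is a nonempty finite set of eigenvalues of finite multiplicity.
\end{theorem}

We find a growing mode in Sec.~\ref{ss:mode} and remove the neutral modes in Sec.~\ref{ss:hyp}. In Sec.~\ref{ss:control} we show that the unstable modes can be controlled.

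\subsection{An unstable mode}\label{ss:mode}

\step{Step 1. The profile.}
Fix $\frac12<a<a'<1$. Let $k_0$ be smooth, even, supported in $[-1,1]$, with $0\le k_0\le a$ and $k_0=a$ on $[-a',a']$. Let $\omega\ge0$ be smooth, even, supported in $[-1,1]$, with $\int\omega^2=1$. For small $\ell>0$, and $A_0>0$ chosen below, set
\[
k_\ell(s)=k_0(s)+A_0\ell^{-3/2}\omega(s/\ell).
\]
For $\ell\ge0$ small, $s-k_\ell(s)$ vanishes only at $s=a$, and equals $s-a$ nearby. Hence there is a unique smooth $M_\ell$ with
\[
(s-k_\ell)M_\ell'=M_\ell,\qquad M_\ell(-1)=-1 .
\]
It satisfies $M'_\ell>0$, $M_\ell(s)=s$ for $s\le-1$, and $M_\ell(s)=\kappa_\ell s$ for $s\geq1$, with $\kappa_\ell>0$.

The functions $1/(s-k_\ell)$ and $1/(s-k_0)$ differ by $O(\ell)$ in $L^1$, so $M_\ell\to M_0$ uniformly on $[-1,1]$. On $[-a',a']$ we have $M_0=c_0(s-a)$, with $c_0\le1/(a+a')\le1$. Integrating $M_0'/M_0\le1/(s-a)$ on $[a',1]$ gives $\kappa_0\le1-a$. We take $A_0^2=2|M_0(0)|$ and define
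\[
U^1(y)=M_\ell'(y/\ell),\quad 2B^1(y)=-\ell\,k_\ell(y/\ell),\quad U^2(y)=U^1(-y),\quad B^2=-B^1 .
\]
Then \eqref{base} holds.

Let $b=(y+2B)/U$. With $s=y/\ell$, we have $b^1=\ell(s-k_\ell)^2/M_\ell$ and $1/U^1=(s-k_\ell)/M_\ell$. For $\ell^2\le|y|\le\ell$, both are bounded. For $|y|\le\ell^2$,
\[
b^1=-(2+o(1))\,\ell^{-2}\omega^2(y/\ell^2)+O(\ell^{-1/2}),\qquad 1/U^1=O(\ell^{-3/2}).
\]
Since $b^2(y)=-b^1(-y)$, we obtain, as $\ell\to0$,
\begin{equation}\label{layer}
b+2\ell^{-2}\omega^2(y/\ell^2)\,(1,-1)\to0\quad\text{and}\quad 1/U\to0\qquad\text{in }L^1(-\ell,\ell).
\end{equation}

\step{Step 2. Matching.}
Let $\Gamma_\theta=\left(\begin{smallmatrix}1&\theta\\ \theta&1\end{smallmatrix}\right)$ with $0\le\theta\le\sqrt3/2$. The function $Q=t\,\mu'(x/\sqrt t)$ solves \eqref{lin} with $\Gamma=\Gamma_\theta$ and $S=0$ as soon as
\begin{equation}\label{eig}
2\Gamma_\theta\mu''+b\,\mu'=3\mu/U .
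\end{equation}
For $\pm y\ge\ell$ this reads $2\sD_\pm\mu''+y\mu'=3\mu$, where
\[
\sD_-=\operatorname{diag}(1,\kappa_\ell)\,\Gamma_\theta,\qquad \sD_+=\operatorname{diag}(\kappa_\ell,1)\,\Gamma_\theta
\]
are diagonalisable with positive eigenvalues. The function $\phi(y)=\int_y^\infty(s-y)^3e^{-s^2/4}\dd s$ solves $2\phi''+y\phi'=3\phi$. Hence $\mu=\phi(\pm y\sD_\pm^{-1/2})\,v_\pm$ is a rapidly decaying solution on each side, for any $v_\pm\in\R^2$.

By \eqref{layer}, the transfer map of \eqref{eig} from $-\ell$ to $\ell$ converges to $(\mu,\mu')\mapsto(\mu,e^{\mathsf N}\mu')$, where $\mathsf N=\Gamma_\theta^{-1}\operatorname{diag}(1,-1)$. The matching conditions are four linear equations for $(v_-,v_+)$. Their determinant is continuous in $\theta$. As $\ell\to0$ it converges, up to a factor of constant sign, to
\[
\Delta(\theta)=\det\big(\sD_-^{1/2}+\sD_+^{1/2}e^{\mathsf N}\big),\qquad\text{computed with }\kappa_0 .
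\]

For $\theta=0$ all these matrices are diagonal and positive, so $\Delta(0)>0$. For $\theta=\sqrt3/2$, we have $\mathsf N^2=4I$ and $(\theta,1)\mathsf N=(0,-1)$. As $\kappa_0\to0$, the formula
\[
\sD^{1/2}=\frac{\sD+\sqrt{\det\sD}\,I}{(\operatorname{tr}\sD+2\sqrt{\det\sD})^{1/2}}
\]
gives $\sD_-^{1/2}\to\left(\begin{smallmatrix}1&\theta\\0&0\end{smallmatrix}\right)$ and $\sD_+^{1/2}\to\left(\begin{smallmatrix}0&0\\ \theta&1\end{smallmatrix}\right)$. Therefore
\[
\Delta(\sqrt3/2)\to\det\begin{pmatrix}1&\theta\\ \theta\cosh2&\cosh2-\frac12\sinh2\end{pmatrix}=\frac14\cosh2-\frac12\sinh2<0 .
\]
We fix $a$ close to $1$, and then $\ell$ small. The matching determinant changes sign, so it vanishes for some $\theta$. With $\Gamma=\Gamma_\theta$, the operator $\cU$ has the eigenvalue $e$.

\subsection{Hyperbolicity}\label{ss:hyp}

Let $\cU_\sigma$ correspond to $\Gamma=\sigma\Gamma_\theta$, for $\sigma>0$, and let $r(\sigma)$ be its spectral radius. The operator $\cU_\sigma$ is analytic in $\sigma$, because the parabolic problem is an isomorphism that is affine in $\sigma$.

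If the data $Q^n_1$ tend weakly to $0$, the solutions are bounded in $L^2_tH^1$ and tend strongly to $0$ in $L^2_{\rm loc}$. Since $g$ has compact support, \eqref{linenergy} gives
\[
\limsup\|\cU_\sigma Q_1^n\|_U\le e^{-1/4}\limsup\|Q^n_1\|_U .
\]
So the essential norm of $\cU_\sigma$ is at most $e^{-1/4}$, and the spectrum outside the disc of that radius consists of isolated eigenvalues of finite multiplicity. Identity \eqref{linenergy} also gives $\|\cU_\sigma\|\le e^{-1/4+C\sigma}$, so $r(\sigma)<1$ for small $\sigma$. The set $\{r>1\}$ is open and contains $1$. Let $\sigma_*>0$ be its infimum.

Near any given $\sigma$, choose $\varrho\in(e^{-1/4},1)$ such that no eigenvalue has modulus $\varrho$. The eigenvalues $\lambda_j$ of modulus larger than $\varrho$ are those of a finite matrix that is analytic in $\sigma$ \cite[Ch.~VII]{Kato}. Thus $\mathcal R(\sigma)=\prod_{j,l}(1-\lambda_j\lambda_l)$ is analytic. It vanishes if an eigenvalue lies on the unit circle, since the spectrum is invariant under conjugation. It does not vanish if $r(\sigma)<1$.

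Consequently, $\{\sigma<\sigma_*:r(\sigma)=1\}$ is locally the zero set of an analytic function. Its interior is open and closed in $(0,\sigma_*)$ and misses the small values of $\sigma$, so it is empty. It follows that $\mathcal R\not\equiv0$ near $\sigma_*$, and hence $\mathcal R\neq0$ in a punctured neighbourhood of $\sigma_*$. That neighbourhood contains values with $r(\sigma)>1$. This proves Theorem~\ref{thm:lin}. \qed

\subsection{Control of the unstable modes}\label{ss:control}

We now fix $U,B,\Gamma$ as in Theorem~\ref{thm:lin}. Let $\Pi$ be the spectral projection on the unstable space, which has dimension $k\ge1$. Let
\[
X(Q)=\Big(\int Q\cdot\chi_l\Big)_{1\le l\le k}
\]
be the coordinates of $\Pi Q$ in a real basis. The functions $\chi_l$ belong to the range of $\cU^*$, hence to $H^1\subset L^\infty$.

\begin{proposition}\label{prop:control}
There are $\Lambda\ge16$, a matrix $\sA$ with $|\sA^{-1}|\le\frac12$, a constant $C_0$, and real forces $S_1,\dots,S_k$ whose Fourier transforms in $x$ belong to $C_c^\infty((1,\Lambda)\times(\R\setminus\{0\}))$, such that every solution of \eqref{lin} with $S=\sum_l\alpha_lS_l$ satisfies
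\[
X(Q_\Lambda)=\sA X(Q_1)+\alpha,\qquad \tfrac12\|Q_\Lambda\|_U^2\le\tfrac18\|Q_1\|_U^2+C_0\big(|X(Q_\Lambda)|^2+|\alpha|^2\big).
\]
\end{proposition}

\begin{proof}
Take $\Lambda=e^\tau$, and let $\sA$ be the matrix of $\cU^\tau$ on the unstable space. For a large integer $\tau$, both $|\sA^{-1}|$ and $\|(I-\Pi)\cU^\tau\|$ are as small as we wish. It remains to show that $S\mapsto X(Q_\Lambda)$, with $Q_1=0$, maps $L^2_{t,x}$ onto $\R^k$, since the stated class of forces is dense.

For $\beta\in\R^k$, let $\chi$ solve the adjoint equation with final value $\Lambda^{-1/2}\sum\beta_l\chi_l(x/\sqrt\Lambda)$. Then $\beta\cdot X(Q_\Lambda)=-\int_1^\Lambda\!\int\bar uS\cdot\p_x\chi$. If this vanishes for all $S$, then $\p_x\chi=0$. As $\chi(t)\in L^2$, we get $\chi=0$, and so $\beta=0$.
\end{proof}

\section{The case of systems}\label{sec:sys}

We consider \eqref{nonlocal} on $\T^d$, where $\T=\R/2\pi\mathbb Z$, and we assume
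\begin{equation}\label{rho}
\rho\in\mathcal S(\R^d),\qquad \rho\ge0,\qquad \rho(-x)=\rho(x),\qquad\int\rho=1 .
\end{equation}
For fixed $\eps$ the velocities are smooth. The method of characteristics gives, for bounded positive data, a unique global solution, which is bounded and positive on bounded time intervals. For uniformly bounded data, $u_\eps(t)$ depends continuously on the datum, from $L^1$ to weak $L^1$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and assume \eqref{rho}. There exist $N$, a symmetric positive definite matrix $G$, a time $t_0>0$ and functions $u^0,\chi\in L^\infty(\T^d;\R^N)$ with the following properties. The datum $u^0$ depends only on $x_1$, is smooth outside $\{x_1=0\}$, and is bounded below by a positive constant. If $u_\eps$ solves \eqref{nonlocal} with $u_\eps(0)=u^0$, then every number in $[-1,1]$ is a limit point of
\[
\int_{\T^d}u_\eps(t_0)\cdot\chi\qquad\text{as }\eps\to0 .
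\]
\end{theorem}

\begin{corollary}\label{cor}
The family $(u_\eps)$ does not converge in $\mathcal D'((0,t_0)\times\T^d)$. Its limit points include a continuum of distinct weak solutions of \eqref{local}, all with the initial datum $u^0$.
\end{corollary}

For functions of $x_1$ alone, $\rho$ acts through its first marginal, which satisfies \eqref{rho}. We therefore take $d=1$, and we write $\tilde f=\rho_\eps*f$. The system is defined in Sec.~\ref{ss:data} and the a priori estimates are proved in Sec.~\ref{ss:ape}. We cross the initial layer in Sec.~\ref{ss:layer}, obtain the linear dynamics at all later scales in Sec.~\ref{ss:comp}, and conclude in Sec.~\ref{ss:end}.

\subsection{The matrix and the initial data}\label{ss:data}

The parameters are chosen in the following order. First comes a small $\delta>0$, and we set
\[
\gamma=\delta^3,\qquad T=\delta^{-12}.
\]
Then comes $\eta\le\delta^3$, fixed in Sec.~\ref{ss:layer}. Last come an integer $J$, a large number $m$ and a time $t_0\le\delta$, fixed in Sec.~\ref{ss:ape}. We put $t_j=t_0\Lambda^{-j}$. Unless otherwise stated, $C$ depends only on $\rho$ and on the objects of Sec.~\ref{sec:two}, and $C_\delta$ depends in addition only on $\delta$.

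For $0\le t\le1$, we keep the notation $\bar u$ for the function on $\T$ equal to $U(x/\sqrt t)$ when $|x|\le2$, extended in a smooth, positive and time-independent way. It still solves $\p_t\bar u=\p_x(\bar u\bar F)$. The function $g=\p_x\log\bar u$ satisfies $\|g\|_\infty+\|g\|^2\le C/\sqrt t$.

There are $N=4+4J$ species: four main ones $u^{i\pm}$, for $i=1,2$, and auxiliary ones $w^{i\pm,\nu}$, for $\nu=1,\dots,J$. We write
\[
u^{i\pm}=\bar u^i+z^i\pm q^i,\qquad w^{i\pm,\nu}=m^3+m^2\psi^{i\pm,\nu}.
\]
The matrix $G$ is defined by its action on the vector of densities. Its rows give
\begin{equation}\label{matrix}
\begin{aligned}
&\gamma\,\frac{u^{i+}+u^{i-}}2\pm(\Gamma q)^i+m^{-2}\sum_\nu w^{i\pm,\nu}&&\text{for the species }u^{i\pm},\\
&m^{-2}u^{i\pm}+\nu\,m^{-3}w^{i\pm,\nu}&&\text{for the species }w^{i\pm,\nu}.
\end{aligned}
\end{equation}
This matrix is symmetric. Its main block $G_0$ has the eigenvalue $\gamma$ and the eigenvalues of $\Gamma$. The Schur complement of the auxiliary block is $G_0-m^{-1}\big(\sum_\nu\nu^{-1}\big)I$, so $G$ is positive definite for large $m$.

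We call \emph{programme} a sequence $(\alpha_j)_{j\ge1}$ in the unit ball of $\R^k$ that consists of zeros and of disjoint consecutive pairs $(\alpha_{n-1},\alpha_n)=(-\alpha,\alpha)$. It defines a force $S$ on $\T$ through its Fourier coefficients,
\[
\hat S(t,\xi)=\sum_{j\geq1}\sum_{l=1}^k\alpha_{j,l}\,\hat S_l(t/t_j,\sqrt{t_j}\,\xi).
\]
The term of index $j$ acts during $(t_j,t_{j-1})$. For each $\xi$, at most $C$ terms are nonzero. We want the auxiliary species to exert on $u^{i\pm}$ the force $F^{i\pm}=\bar F^i\pm\delta S^i$. Its Fourier coefficients are bounded by $C/(1+t\xi^2)$.

\begin{lemma}\label{lem:runge}
For every $\eta'>0$, there are $J$, real constants $c^i_\nu$, and smooth functions $\beta^i_{l,\nu}$, such that for $t\ge0$ and $\xi\in\R$,
\[
\Big|\hat B^i(\sqrt t\,\xi)-\sum_{\nu=1}^Jc^i_\nu e^{-\nu t\xi^2}\Big|+\Big|\hat S_l^i(t,\xi)-\sum_{\nu=1}^J\beta^i_{l,\nu}(\xi)e^{-\nu t\xi^2}\Big|\le\frac{\eta'}{1+t\xi^2}.
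\]
The $\beta^i_{l,\nu}$ are Fourier transforms of real functions, and are supported in a compact subset of $\R\setminus\{0\}$ independent of $\eta'$.
\end{lemma}

\begin{proof}
Set $s=e^{-t\xi^2}$. Since $\hat B^i$ is real, even and rapidly decreasing, we may cut it off at large arguments. It is then $s$ times a continuous function of $s\in[0,1]$. Likewise, $\hat S^i_l$ is $s$ times a smooth function of $(s,\xi)\in[0,1]\times\R$. We approximate these functions uniformly by their Bernstein polynomials in $s$.
\end{proof}

The initial data are $u^{i\pm}(0)=\bar u^i(0)$ and the mean-zero functions $\psi_0^{i\pm,\nu}$ defined by
\begin{equation}\label{data}
\widehat{\p_x\psi_0^{i\pm,\nu}}(\xi)=c^i_\nu\pm\delta\sum_{j,l}\alpha_{j,l}\,\beta^i_{l,\nu}(\sqrt{t_j}\,\xi),\qquad\xi\in\mathbb Z\setminus\{0\}.
\end{equation}
The constant produces a sawtooth function. A pair of the programme produces the periodisation of $\Psi(x/\sqrt{t_n})-\Psi(x/\sqrt{t_{n-1}})$, with $\Psi$ in a bounded subset of $\mathcal S(\R)$. Up to a constant, this is bounded on $[-\pi,\pi]$ by $\min(|x|/\sqrt{t_n},\sqrt{t_n}/|x|)+\sqrt{t_n}$, and in $L^1$ by $\sqrt{t_n}$.

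Hence $\psi_0$ is smooth away from $0$. Both $\psi_0$ and the coefficients \eqref{data} are bounded uniformly with respect to the programme, $m$ and $t_0$. In particular, the auxiliary densities are positive for large $m$.

\subsection{A priori estimates}\label{ss:ape}

We use the relative entropy $h(v|\bar v)=v\log(v/\bar v)-v+\bar v$.

\begin{lemma}\label{lem:entropy}
On a torus of any length, let $\p_tv=\p_x(v\cF)$ and $\p_t\bar v=\p_x(\bar v\bar\cF)$, where $v$ is bounded and positive and the other functions are smooth in $x$. Assume that $\bar v$, $1/\bar v$ and the mean of $v$ are at most $L$. Set $r=v-\bar v$, $H=\int h(v|\bar v)$ and $g=\p_x\log\bar v$. If $\cF-\bar\cF=\tilde P+E$ and $e=\p_xE+gE$, then
\begin{equation}\label{id}
H'=-\int\big(\p_x\tilde r-\rho_\eps*(gr)\big)P+\int r\,e .
\end{equation}
Moreover, with constants depending only on $L$, we can write $r=r_1+r_2$ with $\|r_1\|^2+\|r_2\|_1\le CH$, and
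\begin{equation}\label{GN}
\|\rho_\eps*|r|\,\|^2\le C\big(H+H^{4/3}\|\p_x\tilde r\|^{2/3}\big).
\end{equation}
\end{lemma}

\begin{proof}
A direct computation gives $H'=\int(r/\bar v)\,\p_x\big(\bar v(\cF-\bar\cF)\big)$, and \eqref{id} follows because $\rho$ is even. We take $r_1=r\,\mathbf 1_{v\le2\bar v}$, so that $|r_1|\le L$ and $r_2\geq0$. The bound on $\|r_1\|^2+\|r_2\|_1$ is elementary.

The function $\varphi=(\tilde r-L)_+$ vanishes somewhere and satisfies $\varphi\le\tilde r_2\le\varphi+2L$. Hence
\[
\|\varphi\|_\infty\le C\|\varphi\|_1^{1/3}\|\p_x\varphi\|^{2/3}\le CH^{1/3}\|\p_x\tilde r\|^{2/3}.
\]
We conclude with $\|\tilde r_2\|^2\le\|r_2\|_1\|\tilde r_2\|_\infty$.
\end{proof}

A nonlocal heat flow is a heat flow in which time is slowed down, frequency by frequency. Accordingly, to a force $F$ we associate $F_\eps$, defined by
\begin{equation}\label{slow}
\hat F_\eps(t,\xi)=\hat\rho(\eps\xi)\,\hat F\big(\hat\rho(\eps\xi)^2t,\xi\big).
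\qquad\text{Then}\quad\int_0^t\|F_\eps\|^2\le\int_0^t\|F\|^2 ,
\end{equation}
by a change of the time variable for each $\xi$, since $|\hat\rho|\le1$.

\begin{proposition}\label{prop:ape}
Given $\delta$ and $\eta$, we can choose $J$, $m$ and $t_0$ such that, for every programme, every $\eps>0$ and every $t\le t_0$,
\[
\sum_\nu\p_x\tilde\psi^{i\pm,\nu}=F^{i\pm}_\eps+f^{i\pm},\qquad\int_0^t\|f\|^2\le\eta^2\sqrt t,\qquad\int_0^t\|\p_x\tilde u\|^2\le C_\delta\sqrt t .
\]
Here $u$ denotes the four main species.
\end{proposition}

\begin{proof}
\emph{Step 1. The linear flow.}
Let $\psi_{\rm lin}$ solve $\p_t\psi=\nu\,\p_x^2\rho_\eps*\rho_\eps*\psi$ with datum $\psi_0^{i\pm,\nu}$. By Lemma~\ref{lem:runge} and \eqref{data},
\[
\sum_\nu\p_x\tilde\psi_{\rm lin}=(F^{i\pm}+F^{\rm err})_\eps,
\]
where $|\hat F^{\rm err}|\le C\eta'/(1+t\xi^2)$ for $\xi\ne0$, and $|\hat F^{\rm err}|\le C$ for $\xi=0$. By \eqref{slow},
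\[
\int_0^t\|F^{\rm err}_\eps\|^2\le C(\eta'^2\sqrt t+t),\qquad\int_0^t\|F_\eps^{i\pm}\|^2\le C\sqrt t .
\]
We fix $\eta'$, and thus $J$, so that the first quantity is at most $\eta^2\sqrt t/100$, summed over the four species, when $t_0$ is small.

We now fix $t\le t_0$ and rescale parabolically so that $t=1$. The torus becomes longer and $\eps$ changes, but the bounds on $\psi_0$ and on \eqref{data} are preserved.

\step{Step 2. The main species.}
Suppose that $\int_0^{t'}\|f\|^2\le1$ for some $t'\le1$. We apply \eqref{id} with the time-independent reference $\bar u(R_1^2)$, where $R_1$ is large and $R_1^2t_0\le1$. Let $H$ be the sum of the four relative entropies. We have $H(0)\le CR_1$, $\|g\|_\infty\le C/R_1$, $E=0$ and $P=G_0\p_x\tilde u+F_\eps+f$. By \eqref{GN} and Young's inequality,
\[
H'+C_\delta^{-1}\|\p_x\tilde r\|^2\le C_\delta\big(1+\|F_\eps+f\|^2+H/R_1^2+H^2/R_1^3\big).
\]
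If $R_1$ is large, depending only on $\delta$, we deduce that $H\le C_\delta$ on $[0,t']$ and that $\int_0^{t'}\|\p_x\tilde u\|^2\le C_\delta$.

\step{Step 3. The auxiliary species.}
In this step, constants may depend on $J$ and on the bounds on $\psi_0$ and \eqref{data}. The function $v=1+\psi/m$ is transported by
\[
\cF=m^{-1}\rho_\eps*\big(\nu\,\p_x\tilde\psi+m^{-1}\p_x\tilde u^{i\pm}\big).
\]
Let $\bar\psi$ be the linear flow issued from $\rho_{1/R}*\psi_0$, where $R\geq1$. As the coefficients \eqref{data} are bounded, $\|\psi_0-\bar\psi(0)\|^2\le C/R$. For the same reason, $\p_x\bar\psi$, $\p_x^2\bar\psi$ and $\p_t\bar\psi$ are bounded by $C_R$ in $L^2\cap L^\infty$, and $\|\bar\psi\|_\infty\le C_R$ on $[0,1]$. The linear energy identity gives $\int_0^1\|\p_x\rho_\eps*(\psi_{\rm lin}-\bar\psi)\|^2\le C/R$.

For $m\ge2C_R$, we apply Lemma~\ref{lem:entropy} with $\bar v=1+\bar\psi/m$ and $\varphi=\psi-\bar\psi$. Here
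\[
P=\frac1m\Big(\nu\,\p_x\tilde\varphi+\frac1m\p_x\tilde u^{i\pm}\Big),\qquad e=\frac{\nu}{m^2\bar v}\,\p_x\big(\bar\psi\;\rho_\eps*\rho_\eps*\p_x\bar\psi\big).
\]
Thus $\|g\|_\infty\le C_R/m$ and $\|e\|+\|e\|_\infty\le C_R/m^2$. For $\mathcal H=m^2H$, formulas \eqref{id} and \eqref{GN} give
\[
\mathcal H'+\frac12\|\p_x\tilde\varphi\|^2\le\frac C{m^2}\|\p_x\tilde u\|^2+\frac{C_R}m(1+\mathcal H^2),\qquad\mathcal H(0)\le\frac CR .
\]
We choose $R$ large, and then $m$ large. By Step 2, the quantity $\int_0^{t'}\|\p_x\rho_\eps*(\psi-\psi_{\rm lin})\|^2$ is then as small as we wish. With Step 1, we obtain $\int_0^{t'}\|f\|^2\le\eta^2<1$. By continuity in $t'$, this holds up to $t'=1$.
\end{proof}

From now on we set
\[
H=\frac12\sum_{i,\pm}\int h(u^{i\pm}|\bar u^i),\qquad f_{\rm s}=\frac{f^++f^-}2,\qquad f_{\rm a}=\frac{f^+-f^-}2 .
\]
The species $u^\pm$ are transported by $\rho_\eps*(\gamma\p_x\tilde z+\gamma\p_x\tilde{\bar u}+\bar F_\eps+f_{\rm s}\pm P_{\rm a})$, where
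\[
P_{\rm a}=\Gamma\p_x\tilde q+\delta S_\eps+f_{\rm a}.
\]
We split the remaining terms as $\rho_\eps*(\gamma\p_x\tilde{\bar u}+\bar F_\eps+f_{\rm s})-\bar F=\tilde f_0+E$. Two different splittings will be used. With $e=\p_xE+gE$, formula \eqref{id} becomes
\begin{equation}\label{master}
H'=-\int\big(\p_x\tilde z-\rho_\eps*(gz)\big)\cdot(\gamma\p_x\tilde z+f_0)-\int\big(\p_x\tilde q-\rho_\eps*(gq)\big)\cdot P_{\rm a}+\int z\cdot e .
\end{equation}
Let $\mathcal N=\|\rho_\eps*|z|\,\|^2+\|\rho_\eps*|q|\,\|^2$. By Lemma~\ref{lem:entropy},
\begin{equation}\label{N}
\mathcal N\le C\big(H+H^{4/3}(\|\p_x\tilde z\|+\|\p_x\tilde q\|)^{2/3}\big).
\end{equation}
The first and last terms of \eqref{master} are together at most
\begin{equation}\label{sym}
-\frac\gamma2\|\p_x\tilde z\|^2+C\gamma\|g\|_\infty^2\,\mathcal N+\frac C\gamma\|f_0\|^2+C\big(\sqrt H\,\|e\|+H\|e\|_\infty\big).
\end{equation}
Finally, we follow the solution through the scale-invariant quantities
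\[
X_j=\frac1{\delta\sqrt{t_j}}\Big(\int_{-\pi}^\pi q(t_j,x)\cdot\chi_l(x/\sqrt{t_j})\dd x\Big)_{1\le l\le k},\qquad Y_j=\frac{H(t_j)}{\delta^2\sqrt{t_j}} .
\]
By Lemma~\ref{lem:entropy}, $|X_j|\le C(\sqrt{Y_j}+\delta Y_j)$.

\subsection{The initial layer}\label{ss:layer}

We say that $\eps$ and the programme are \emph{adapted at level $n$} if $t_n=T\eps^2$ and $\alpha_j=0$ for all $j>n$.

\begin{proposition}\label{prop:layer}
For small $\delta$, we can choose $\eta=\eta(\delta)$ so that $Y_n\le\sqrt\delta$ whenever $\eps$ and the programme are adapted at level $n$.
\end{proposition}

\begin{proof}
We rescale so that $\eps=1$ and $t_n=T$. On $[0,T]$ we have $S_\eps=0$.

\step{Step 1. The twins remain close.}
By Proposition~\ref{prop:ape}, the main species are transported by forces $\tilde P$ with $\int_0^T\|P\|^2\le C_\delta$. Since $\|\p_x\tilde P\|_\infty\le C\|P\|$, we get $u\le C_\delta$ on $[0,T]$.

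Let $\cF_{\rm s}$ be the half sum of the forces acting on $u^+$ and $u^-$. Then $q=\p_xZ$, where
\[
\p_tZ=\cF_{\rm s}\,\p_xZ+(\bar u+z)\tilde P_{\rm a},\qquad Z(0)=0 .
\]
We have $\|\p_x\tilde q\|\le C\|Z\|$, and hence
\[
\|Z\|'\le\big(\|\p_x\cF_{\rm s}\|_\infty+C_\delta\big)\|Z\|+C_\delta\|f_{\rm a}\| .
\]
Gronwall's lemma gives
\begin{equation}\label{twins}
\int_0^T\big(\|\p_x\tilde q\|^2+\|P_{\rm a}\|^2\big)\le C_\delta\,\eta^2 .
\end{equation}

\step{Step 2. The error on the force.}
For $t\le1$ we use the frozen reference $\bar u(1)$ in the definition of $z$ and $H$, and accordingly replace $\bar F$ by $0$. Then $H(0)\le C$. We write $\langle t\rangle=\max(t,1)$ and choose
\[
f_0=\gamma\p_x\tilde{\bar u}+f_{\rm s},\qquad E=\rho*\bar F_\eps-\bar F\,\mathbf 1_{t\ge1}.
\]
Let $K=\hat\rho(\xi)^2$. For $t\le1$ we have $|\hat E|\le CK$, so $\|e\|+\|e\|_\infty\le C$. For $t\ge1$ we have $\hat E=K\hat B(\sqrt{Kt}\,\xi)-\hat B(\sqrt t\,\xi)$. Take $\xi_0>0$ such that $\hat\rho\ge\frac12$ on $[-\xi_0,\xi_0]$. Since $|1-K|\le C\xi^2$,
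\[
|\hat E|\le\frac{C\xi^2}{(1+t\xi^2)^3}\quad\text{if }|\xi|\le\xi_0,\qquad
|\hat E|\le\frac{CK}{(1+Kt\xi^2)^2}+\frac C{(t\xi^2)^2}\le\frac C{t\xi^2}\quad\text{if }|\xi|>\xi_0 .
\]
The dual lattice has mesh at most $T^{-1/2}$, so sums over it are estimated as integrals. We find $\|E\|_\infty+\|E\|+\|\p_xE\|\le C/t$, and, integrating first in time,
\[
\int_1^t\|\p_xE\|_\infty\le C+C\int_{|\xi|>\xi_0}\min\big(|\xi|^{-1},\,t|\xi|\,K\big)\dd\xi .
\]
We split the last integral at $|\xi|=t^\kappa$ and use the rapid decay of $K$. It is at most $2\kappa\log t+C_\kappa$, for every $\kappa>0$. Therefore
\begin{equation}\label{ebound}
\|e\|\le\frac C{\langle t\rangle},\qquad\int_0^t\|e\|_\infty=o(\log t)\quad\text{as }t\to\infty,
\end{equation}
where the last bound depends only on $\rho$, $U$ and $B$.

\step{Step 3. The entropy.}
We have $\|gq\|\le C_\delta$ by Step 1. So \eqref{twins} bounds the time integral of the absolute value of the second term of \eqref{master} by $C_\delta\eta$. Using \eqref{N}, \eqref{sym}, \eqref{ebound} and Young's inequality, we obtain
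\[
H'\le\frac{C\gamma}{\langle t\rangle}\Big(H+\frac{H^2}{\langle t\rangle^{1/2}}\Big)+\Big(\frac1{16\langle t\rangle}+C\|e\|_\infty\Big)H+\frac C{\langle t\rangle}+\frac{C\gamma}{\langle t\rangle^{1/2}}+\mathcal E,
\]
where $\mathcal E\geq0$ and $\int_0^T\mathcal E\le C_\delta\eta$. We fix $\eta\le\delta^3$ so that $C_\delta\eta\le1$.

As long as $H\le\gamma^{-1/2}\langle t\rangle^{1/2}$, the first term is at most $H/(16\langle t\rangle)$. Gronwall's lemma and \eqref{ebound} then yield
\[
H(t)\le C\langle t\rangle^{1/100}\big(\langle t\rangle^{1/8}+\gamma\langle t\rangle^{1/2}\big).
\]
For small $\delta$ this improves the assumed bound on all of $[0,T]$, so it holds there. Since $T=\delta^{-12}$ and $\gamma=\delta^3$, it gives $H(T)\le C\delta^{2.88}\sqrt T\le\delta^{5/2}\sqrt T$.
\end{proof}

\subsection{Compactness}\label{ss:comp}

After the initial layer, the dynamics from one scale to the next is that of Proposition~\ref{prop:control}, up to a small error.

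\begin{proposition}\label{prop:step}
Let $Y_*,\eta_1>0$. If $\delta$ is small enough, the following holds whenever $\eps$ and the programme are adapted at some level $n$. If $1\le j\le n$ and $Y_j\le Y_*$, then
\[
|X_{j-1}-\sA X_j-\alpha_j|\le\eta_1,\qquad Y_{j-1}\le\tfrac12Y_j+C_0\big(|X_{j-1}|^2+1\big)+1 .
\]
\end{proposition}

\begin{proof}
Otherwise, there are counterexamples along a sequence $\delta\to0$. We rescale each of them so that $t_j=1$ and work on $[1,\Lambda]$. Then $\eps\le\delta^6$, and the length of the torus tends to infinity because $t_0\le\delta$. We identify the torus with a centred interval, and we may assume that $\alpha_j\to\alpha$. In this proof, constants may depend on $Y_*$.

\step{Step 1. Bounds.}
This time we choose
\[
f_0=\gamma\p_x\tilde{\bar u}+(\bar F_\eps-\bar F)+f_{\rm s},\qquad E=\rho_\eps*\bar F-\bar F .
\]
Then $\|e\|+\|e\|_\infty\le C\eps^2$. The time integral of $|\widehat{\bar F_\eps}-\widehat{\bar F}|^2$ is at most $C\eps^4\xi^2$ if $|\eps\xi|\le\xi_0$, and at most $C/\xi^2$ otherwise. Hence $\int_1^\Lambda\|\bar F_\eps-\bar F\|^2\le C\eps$, and
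\[
\int_1^\Lambda\|f_0\|^2\le C\delta^6 .
\]
All terms of the programme have frequencies $|\eps\xi|\le C\delta^6$. So only the term of index $j$ contributes to $S_\eps$ on $[1,\Lambda]$, and
\[
S_\eps+f_{\rm a}/\delta\to S_\alpha:=\sum_l\alpha_lS_l\qquad\text{strongly in }L^2_{t,x}.
\]

Let $\mathcal D=\gamma\|\p_x\tilde z\|^2+\|\p_x\tilde q\|^2$. By \eqref{N}, for every $\kappa>0$,
\[
\mathcal N\le CH+\kappa\mathcal D+C_\kappa\gamma^{-1/2}H^2 .
\]
Hence \eqref{master} and \eqref{sym} give, for some $c>0$,
\[
H'+c\,\mathcal D\le C\big(H+\gamma^{-1/2}H^2+\gamma^{-1}\|f_0\|^2+\|\delta S_\eps+f_{\rm a}\|^2+\eps^4\big).
\]
Since $H(1)\le Y_*\delta^2$ and $\gamma^{-1/2}\delta^2\to0$, a continuity argument yields
\begin{equation}\label{bounds}
\sup_{[1,\Lambda]}H+\int_1^\Lambda(\mathcal D+\mathcal N)\le C\delta^2 .
\end{equation}

\step{Step 2. The limit equation.}
By Lemma~\ref{lem:entropy}, $q/\delta$ is the sum of a function bounded in $L^\infty_tL^2$ and of a function of size $O(\delta)$ in $L^\infty_tL^1$. Moreover, $\tilde q/\delta$ is bounded in $L^2_tH^1$. For a test function $\varphi(x)$,
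\[
\frac{\dd}{\dd t}\int q\cdot\varphi=-\int(q\varphi')\cdot\tilde{\bar F}-\int\rho_\eps*(q\varphi')\cdot(\gamma\p_x\tilde z+f_0)-\int\rho_\eps*\big((\bar u+z)\varphi'\big)\cdot P_{\rm a}.
\]
By \eqref{bounds}, the second term and the contribution of $z$ to the third are $o(\delta)$ in $L^1_t$. What remains is $O(\delta)$ in $L^2_t$. Along a subsequence, $q(t)/\delta\to Q(t)$ in distributions, uniformly in $t$. The limit $Q\in L^\infty_tL^2\cap L^2_tH^1$ solves \eqref{lin} with the force $S_\alpha$.

Since $\chi_l\in L^2\cap L^\infty$, we obtain $X_j\to X(Q_1)$ and $X_{j-1}\to X(Q_\Lambda)$. By Proposition~\ref{prop:control}, $X_{j-1}-\sA X_j-\alpha_j\to0$.

\step{Step 3. The entropy.}
The convergence just obtained and the $L^2_tH^1$ bound imply that $\tilde q/\delta\to Q$ strongly in $L^2_tL^2_{\rm loc}$. The function $g$ is the sum of its compactly supported counterpart on $\R$ and of a uniformly small function, whose contribution is controlled by $\mathcal N$. For the first part, the commutator satisfies
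\[
\|\rho_\eps*(gq)-g\tilde q\|\le C\big\|(|x|\rho_\eps)*|q|\big\|\le C(\eps\delta+\eps^{1/2}\delta^2).
\]
Therefore $\rho_\eps*(gq)/\delta\to gQ$ strongly in $L^2_{t,x}$.

In \eqref{sym}, all terms but the first have a time integral that is $o(\delta^2)$. We integrate \eqref{master}, use lower semicontinuity for $\int\p_x\tilde q\cdot\Gamma\p_x\tilde q$, and compare with \eqref{linenergy}. This gives
\[
\frac{H(\Lambda)}{\delta^2}\le Y_j+\frac{\sqrt\Lambda}2\|Q_\Lambda\|_U^2-\frac12\|Q_1\|_U^2+o(1).
\]
Next, the inequality $h(v|\bar v)\ge(v-\bar v)s-\bar v(e^s-1-s)$, used with $s=\pm\delta\varphi$ for $u^\pm$, shows that $\frac12\|Q_1\|_U^2\le\liminf Y_j$. Dividing by $\sqrt\Lambda\ge4$ and using Proposition~\ref{prop:control}, we get
\[
Y_{j-1}\le\tfrac14Y_j+\tfrac14Y_j+C_0\big(|X_{j-1}|^2+1\big)+o(1).
\]
Both conclusions thus hold for small $\delta$, which is a contradiction.
\end{proof}

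\subsection{Non-convergence}\label{ss:end}

We set $Y_*=20C_0+2$ and $\eta_1=1/(8|\sA|)$. We fix $\delta$ so small that Proposition~\ref{prop:step} applies, and that Proposition~\ref{prop:layer} gives $Y_n\le Y_*$ and $|X_n|\le\eta_1$. The number of species, the matrix $G$ and the time $t_0$ are now fixed.

\begin{proposition}\label{prop:shoot}
Consider a programme that vanishes beyond the index $n'$, and let $|X^*|\le1$. For every large $n$ there is $\alpha$, with $|\alpha|\le1$, such that after adding the pair $(\alpha_{n-1},\alpha_n)=(-\alpha,\alpha)$, the solution with $\eps=\sqrt{t_n/T}$ satisfies $X_0=X^*$.
\end{proposition}

\begin{proof}
For this fixed $\eps$, all the $X_j$ are continuous functions of $\alpha$. Let $d_j$ be the projection of $X_{j-1}-\sA X_j-\alpha_j$ on the closed ball of radius $\eta_1$, and define
\[
\check X_j=\sA^{-j}X^*-\sum_{i=1}^j\sA^{i-j-1}(\alpha_i+d_i),\qquad0\le j\le n .
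\]
Then $\check X_0=X^*$, $|\check X_j|\le3$, and $\check X_{j-1}=\sA\check X_j+\alpha_j+d_j$. The equation $\check X_n=X_n$ is equivalent to
\[
\alpha=(I-\sA^{-1})^{-1}\sA\Big[\sA^{-n}X^*-X_n-\sum_{i\le n}\sA^{i-n-1}d_i-\sum_{i\le n'}\sA^{i-n-1}\alpha_i\Big].
\]
The right-hand side is continuous in $\alpha$. Its norm is at most $2|\sA|\,(2^{-n}+2\eta_1+2^{n'-n})$, which is less than $1$ for large $n$. Brouwer's theorem provides a solution.

For this $\alpha$, we show by descending induction that $X_j=\check X_j$ and $Y_j\le Y_*$. This is true for $j=n$. If it is true for $j\ge1$, Proposition~\ref{prop:step} shows that the projection defining $d_j$ is inactive. Hence $X_{j-1}=\check X_{j-1}$, and
\[
Y_{j-1}\le\tfrac12Y_*+10C_0+1=Y_* .
\]
At $j=0$ we obtain $X_0=X^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(x_p)$ be a dense sequence in $[-1,1]$. Starting from the zero programme, we apply Proposition~\ref{prop:shoot} repeatedly, with $X^*=(x_p,0,\dots,0)$. This gives levels $n_1<n_2<\cdots$ and ranges $\eps_p=\sqrt{t_{n_p}/T}\to0$.

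The data are uniformly bounded. The pairs added after step $p$ change them in $L^1$ by at most a fixed multiple of $\sqrt{t_{n_{p+1}}}$. By continuous dependence at the fixed range $\eps_p$, we can choose $n_{p+1}$ so large that, whatever these later pairs are, they change $X_0$ for $\eps=\eps_p$ by at most $1/p$.

Let $u^0$ be the datum of the complete programme. It has the stated regularity by Sec.~\ref{ss:data}. For $\eps=\eps_p$, the first component of $X_0$ is within $1/p$ of $x_p$. This component is $\int u_\eps(t_0)\cdot\chi$ for a fixed bounded function $\chi$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We recall the compactness argument of \cite{DHPP}, which is short in this one-dimensional periodic setting. Here $u_\eps$ denotes all $N$ species. The entropy and energy identities bound $u_\eps$ in $L^\infty_t(L\log L)$, $\tilde u_\eps$ in $L^\infty_tL^2\cap L^2_tH^1$, and the fluxes in $L^2_tL^1$. Every sequence $\eps\to0$ thus has a subsequence along which $u_\eps(t)\rightharpoonup u(t)$ in $L^1$ for every $t\in[0,t_0]$, and $\tilde u_\eps\to u$ strongly in $L^2_{t,x}$ and weakly in $L^2_tH^1$.

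For smooth $\varphi$, we have $\|\rho_\eps*(\varphi u_\eps)-\varphi\tilde u_\eps\|\le C\eps^{1/2}\|u_\eps\|_1$. So $u$ is a weakly continuous solution of \eqref{local} with $u(0)=u^0$. By Theorem~\ref{thm:main}, $\int u(t_0)\cdot\chi$ takes every value in $[-1,1]$ as $u$ ranges over these limits.
\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}

The full rank condition gives compactness of the nonlocal solutions, but not convergence. In the periodic setting, the extraction of a subsequence in the localisation theorem cannot be avoided, even for a fixed bounded datum without vacuum. In our example, the macroscopic coefficients and the initial datum do not determine the evolution, and the dependence on the microscopic range persists as that range tends to $0$.

The result has several limitations. The number of species is finite but not estimated, and some cross-interactions in \eqref{matrix} are attractive. The matrix and the datum depend on $\rho$. The datum is discontinuous and carries structure at infinitely many scales. We do not know whether convergence can fail for two species, or for smooth positive data, in which case the classical solution would first have to break down. We have worked on the torus, whereas \cite{DHPP} is set in $\R^d$. The mechanism is local, but we have not carried out the construction there.

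Finally, all the limit points found here solve \eqref{local}. Whether this remains true for every matrix of deficient rank, a question raised in \cite{DHPP}, is not addressed by our argument.

\end{document}
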